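\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large Unruh depletion of Fisher information for arbitrary states:\\ an exact law and optimal bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quantum Fisher information of an accelerated Dirac qubit and an inertial partner of any finite dimension is obtained for an arbitrary state and an arbitrary encoded parameter. It is always a finite sum $\sum_k w_k/(1+\mu_k\tan^2r)$, where $r$ is the acceleration parameter, $w_k\ge0$, and the rates $\mu_k\ge0$ depend only on the initial state. If the partner's state has finite condition number $\kappa$, the part that does not decay is exactly the partner's own Fisher information. Every other rate is at least $1/(1+\kappa)$ for a qubit partner, and at least $1/(1+2\kappa)$ in higher dimensions. These constants, and a corresponding upper bound on the rates, are optimal in every dimension. They give sharp forward and reverse data processing inequalities for amplitude damping with a quantum reference system. The rates and weights are evaluated for the $X$-state and the Werner state.
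\end{abstract}
{\bf keywords}: Estimation, Fisher information, Unruh effect, amplitude damping

\section{Introduction}

The quantum Fisher information $\F$ limits the precision with which a parameter can be read from a state \cite{Helstrom}. For a Dirac mode, uniform acceleration acts as an amplitude damping channel \cite{Alsing}, and its effect on $\F$ has been calculated for several families of states. Yao et al.\ \cite{Yao} solved the case $\cos\vartheta\ket{00}+e^{i\phi}\sin\vartheta\ket{11}$, where the information on $\phi$ decays and that on $\vartheta$ does not. Banerjee et al.\ \cite{Ban} treated a single qubit. Metwally \cite{Metwally} studied the three-parameter $X$-state and the Werner state, and related the depletion to the initial entanglement. Formulas for wider classes of $X$-states, also under damping, are given in \cite{Slaoui,Abouelkhir,Naimy}. Recently, Musso et al.\ \cite{Musso} evaluated lower bounds on $\F$ for damped many-body states.

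General statements about the loss of information are known as strong data processing inequalities. Hiai and Ruskai \cite{Hiai} studied the contraction of monotone metrics, and Zhou \cite{Zhou} bounded the contraction of $\F$ by a qubit channel. Reverse inequalities for a damped qubit are discussed in \cite{Belzig,Iyer}. These qubit results do not include an entangled partner. Gao and Rouz\'e \cite{Gao} allow an arbitrary partner, but their theorem concerns the relative entropy and assumes a full-rank invariant state, which the Unruh channel does not have.

Here we keep the model of \cite{Metwally} and remove the restrictions on the state, the parameter and the dimension of the partner. We find the exact dependence of $\F$ on the acceleration (Theorem 1) and optimal upper and lower bounds on the depletion (Theorem 2). To our knowledge both are new, even for two qubits. They also settle when the information can stay constant, and they correct two features reported in \cite{Metwally}.

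Sec.~2 recalls the Unruh channel and the Fisher information. Sec.~3 contains the general solution and the bounds, followed by the $X$-state and the Werner state. Sec.~4 summarizes the results.

\section{Unruh channel and Fisher information}

\subsection{Minkowski and Rindler modes}

Alice holds a Dirac mode $A$ of frequency $\omega$ and moves with uniform acceleration $a$. In the single-mode approximation \cite{Alsing},
\[
\ket0\to\cos r\ket0_I\ket0_{II}+\sin r\ket1_I\ket1_{II},\qquad \ket1\to\ket1_I\ket0_{II}.
\]
We measure the acceleration by the Boltzmann factor
\[
\tau=\tan^2r=e^{-2\pi\omega c/a},
\]
so that infinite acceleration corresponds to $r=\pi/4$ and $\tau=1$. Tracing out region $II$ gives the channel $\Lambda_r$ with Kraus operators
\[
K_0=\cos r\ket0\bra0+\ket1\bra1,\qquad K_1=T\sin r,\qquad T=\ket1\bra0 .
\]
Our results hold for all $0\le r<\pi/2$, and so cover amplitude damping of any strength less than one.

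\subsection{Fisher information}

Let $\rho_\theta$ be a differentiable family of states on an open parameter interval. Write $\rho$ and $\rho'$ for the state and its derivative at the point of interest. For Hermitian operators put
\[
\langle X,Y\rangle_\rho=\re\tr\rho XY,\qquad \|X\|_\rho^2=\tr\rho X^2 .
\]
Positivity of $\rho_\theta$ gives $\bra v\rho'\ket v=0$ for $v\in\ker\rho$. Hence there is a Hermitian $L$, the symmetric logarithmic derivative, with $\rho'=(\rho L+L\rho)/2$. The Fisher information is $\F=\|L\|_\rho^2$. Since $\tr\rho'X=\langle L,X\rangle_\rho$, completing the square gives the known variational form \cite{Mac}
\begin{equation}\label{var}
\F=\max_{X=X^\dagger}\bigl\{2\tr\rho'X-\tr\rho X^2\bigr\}.
\end{equation}

\section{The model}

Alice and Bob share a state $\rho_\theta$ on $\mathbb C^2\otimes\mathbb C^d$, $d\ge2$, of any rank. Bob's system $B$ stays inertial. We write $\F(r)$ for the Fisher information of $(\Lambda_r\otimes\mathrm{id})(\rho_\theta)$ and $\F_B$ for that of Bob's marginal $\rho_B$. Identity factors are omitted from now on.

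The depletion is governed by the quadratic form
\[
\E(Y)=\tr\rho\,[T,Y]^\dagger[T,Y].
\]
For an operator $Y$ with blocks $Y_{ij}=\bra iY\ket j_A$, set $H=Y_{00}-Y_{11}$ and $G=Y_{01}$. Then
\begin{equation}\label{comm}
[T,Y]=\begin{pmatrix}-G&0\\ H&G\end{pmatrix}.
\end{equation}
Let $\B$ be the space of Hermitian operators that act on Bob alone. Adding an element of $\B$ to $Y$ does not change $\E(Y)$.

\subsection{The general state}

\begin{lemma}\label{l:id}
Let $X$ be any operator on $AB$ and let $Y=\Lambda_r^\dagger(X)=\sum_jK_j^\dagger XK_j$. Then
\begin{equation}\label{id}
\Lambda_r^\dagger(X^\dagger X)=Y^\dagger Y+\tau\,[T,Y]^\dagger[T,Y].
\end{equation}
\end{lemma}

\begin{proof}
The blocks of $Y$ are determined by
\begin{equation}\label{blocks}
Y_{11}=X_{11},\quad H=(X_{00}-X_{11})\cos^2r,\quad G=X_{01}\cos r,\quad Y_{10}=X_{10}\cos r .
\end{equation}
Put $D_j=XK_j-K_jY$. Expanding gives $\sum_jD_j^\dagger D_j=\Lambda_r^\dagger(X^\dagger X)-Y^\dagger Y$. By (\ref{blocks}),
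\[
D_0=\frac{\sin^2r}{\cos r}\begin{pmatrix}H&G\\0&0\end{pmatrix},\qquad
D_1=\begin{pmatrix}G\tan r&0\\-H\sin r&-G\sin r\end{pmatrix}.
\]
Since $\sin^4r/\cos^2r+\sin^2r=\tau$, comparison with (\ref{comm}) proves (\ref{id}).
\end{proof}

To first order in $\tau$, Eq.~(\ref{id}) leads to the Fisher information flow of Lu, Wang and Sun \cite{Lu}. The point here is that in the variable $Y$ there are no higher orders.

Let $\mathcal V$ be the real Hilbert space of Hermitian operators with the product $\langle\cdot,\cdot\rangle_\rho$, taken modulo the operators $N$ with $N\rho=0$. Define a self-adjoint operator $\mathcal K\ge0$ on $\mathcal V$ by
\begin{equation}\label{K}
\langle Y,\mathcal KY\rangle_\rho=\min_{N=N^\dagger,\;N\rho=0}\E(Y+N).
\end{equation}
The right side is a quadratic form, because it is the squared distance from $[T,Y]\rho^{1/2}$ to a fixed real subspace. The operator $\mathcal K$ depends on neither $r$ nor $\rho'$. We call its distinct eigenvalues $\mu_k$ the \emph{rates} of $\rho$, and denote its spectral projections by $\mathcal P_k$.

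\begin{theorem}\label{t:law}
For every family of states,
\begin{equation}\label{law}
\F(r)=\sum_k\frac{w_k}{1+\mu_k\tan^2r},\qquad w_k=\|\mathcal P_kL\|_\rho^2 ,
\end{equation}
where $L$ is the symmetric logarithmic derivative of the initial state.
\end{theorem}

\begin{proof}
Apply (\ref{var}) to the accelerated family. By (\ref{blocks}), $X\mapsto Y$ is a bijection of the Hermitian operators, so Lemma \ref{l:id} gives
\[
\F(r)=\max_Y\bigl\{2\langle L,Y\rangle_\rho-\|Y\|_\rho^2-\tau\E(Y)\bigr\}.
\]
The shift $Y\to Y+N$ with $N\rho=0$ affects only the last term. Maximizing first over $N$ and then over $\mathcal V$ gives $\F(r)=\langle L,(1+\tau\mathcal K)^{-1}L\rangle_\rho$.
\end{proof}

The same identity applies when the acceleration itself is estimated.

\begin{corollary}\label{c:r}
For every initial state, the Fisher information $\F^r$ with respect to $r$ is a nondecreasing function of $r>0$.
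\end{corollary}

\begin{proof}
Differentiating (\ref{blocks}) at fixed $X$ gives $\partial_r\tr\Lambda_r(\rho)X=\sqrt\tau\,\ell(Y)$. Here $\ell(Y)=-\tr\rho\left(\begin{smallmatrix}2H&G\\G^\dagger&0\end{smallmatrix}\right)$ is a linear functional that does not depend on $r$. Use (\ref{var}) and (\ref{id}), and replace $Y$ by $Y/\sqrt\tau$. Then
\[
\F^r=\max_Y\bigl\{2\ell(Y)-\E(Y)-\|Y\|_\rho^2/\tau\bigr\},
\]
and the expression in braces is nondecreasing in $\tau$.
\end{proof}

\subsection{Optimal bounds on the depletion}

For a state $\sigma$, let $\kappa(\sigma)$ be the ratio of its largest eigenvalue to its smallest nonzero eigenvalue. Our main result locates the rates.

\begin{theorem}\label{t:main}
Let $\rho_B$ be invertible, and put
\[
\mu_-=\begin{cases}1/(1+\kappa(\rho_B))=\lambda_{\min}(\rho_B),&d=2,\\ 1/(1+2\kappa(\rho_B)),&d\ge3,\end{cases}
\qquad \mu_+=1+2\kappa(\rho).
\]
The rate $0$ has weight $\F_B$ in (\ref{law}), and all other rates lie in $[\mu_-,\mu_+]$. Consequently,
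\begin{equation}\label{main}
\frac{\F(0)-\F_B}{1+\mu_+\tan^2r}\;\le\;\F(r)-\F_B\;\le\;\frac{\F(0)-\F_B}{1+\mu_-\tan^2r}.
\end{equation}
For every $d\ge2$ and every value of the relevant condition number, each inequality is an equality at all $r$ for some family with $\F(0)>\F_B$.
\end{theorem}

Applying (\ref{law}) and (\ref{main}) in every direction of parameter space shows that they also hold for Fisher information matrices, with positive semidefinite weights and the matrix order.

The proof uses three lemmas. The first gives $\mu_+$. The second applies the first to a purifying system and gives $\mu_-$ for $d\ge3$. The third improves the constant for $d=2$.

\begin{lemma}\label{l:up}
Let $\sigma$ be a state on $\mathbb C^2\otimes\mathbb C^n$ with support projection $\Pi$, and let $\kappa=\kappa(\sigma)$. If $Z$ is Hermitian and $(1-\Pi)Z(1-\Pi)=0$, then
\[
\tr\sigma[T,Z]^\dagger[T,Z]\le(1+2\kappa)\tr\sigma Z^2 .
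\]
\end{lemma}

\begin{proof}
Rescale $\sigma$ so that its nonzero eigenvalues lie in $[1,\kappa]$. Call the left side $E$, and write $(X,Y)=\tr XY$ and $\|X\|^2=(X,X)$ for Hermitian operators. Let
\[
P=ZT^\dagger TZ+T^\dagger Z^2T,\qquad S=\{Z,T^\dagger ZT\}.
\]
Then $P-S=[T,Z]^\dagger[T,Z]$ and $P+S=\{T,Z\}^\dagger\{T,Z\}$, so $P+S/(2\kappa-1)\ge0$. Also $\tr P=\|Z\|^2$, because $T^\dagger T+TT^\dagger=1$. Define
\[
U=\frac{2\sigma-1}{2\kappa-1},\qquad \U X=\tfrac12\{U,X\},\qquad Q=T(\U Z)T^\dagger .
\]
Since $\kappa-\sigma\ge0$,
\begin{align*}
E&\le\tr\sigma(P-S)+\tr(\kappa-\sigma)\Bigl(P+\frac S{2\kappa-1}\Bigr)\\
&=\kappa\|Z\|^2-\kappa\tr US=\kappa\|Z\|^2-2\kappa(Q,Z).
\end{align*}
Moreover $2\tr\sigma Z^2=\|Z\|^2+(2\kappa-1)(Z,\U Z)$. Therefore
\begin{equation}\label{gap}
2\bigl[(1+2\kappa)\tr\sigma Z^2-E\bigr]\ge\|Z\|^2+(4\kappa^2-1)(Z,\U Z)+4\kappa(Q,Z).
\end{equation}

In an eigenbasis of $\sigma$, with eigenvalues $s_i$, the map $\U$ multiplies the $(i,j)$ entry by $(s_i+s_j-1)/(2\kappa-1)$. This number lies in $[-1,1]$ and is negative only when $s_i=s_j=0$. Hence $\A=|\U|$ satisfies $\U^2\le\A\le1$, and the hypothesis on $Z$ gives $\A Z=\U Z$. With $V=2\kappa Z+Q$, the right side of (\ref{gap}) equals
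\[
\bigl(Z+2\kappa Q,(1-\A)(Z+2\kappa Q)\bigr)+(4\kappa^2-1)(Q,\A Q)+\bigl[(V,\A V)-4\kappa^2\|Q\|^2\bigr].
\]
The first two terms are nonnegative. For the last, note that $Q=\ket1\bra1\otimes(\U Z)_{00}$, so $(\U Q)_{00}=0$. Thus
\[
(V,\A V)\ge\|\U V\|^2\ge\|(\U V)_{00}\|^2=4\kappa^2\|(\U Z)_{00}\|^2=4\kappa^2\|Q\|^2.\qedhere
\]
\end{proof}

Write $\dist(Y,\B)=\min_{M\in\B}\|Y-M\|_\rho$. Passing to a purifying system is a familiar device in noisy metrology \cite{Escher,Faist}. Here it turns an upper bound on the commutator form into a lower bound.

\begin{lemma}\label{l:low}
If $\rho_B$ is invertible, then $\dist^2(Y,\B)\le(1+2\kappa(\rho_B))\,\E(Y)$ for every Hermitian $Y$.
\end{lemma}

\begin{proof}
Subtracting the optimal $M$, we may assume $Y\perp\B$. Take a purification $\Psi$ of $\rho$ on $ABR$. Write its Schmidt decomposition across $B|AR$, and expand $iY\Psi$ in the same basis of $B$:
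\[
\Psi=\sum_j\sqrt{s_j}\,\ket j_B\ket{\chi_j},\qquad iY\Psi=\sum_j\sqrt{s_j}\,\ket j_B\ket{\varphi_j}.
\]
This is possible since all $s_j>0$. The marginal $\sigma=\sum_js_j\ket{\chi_j}\bra{\chi_j}$ on $AR$ has $\kappa(\sigma)=\kappa(\rho_B)$. Let $\Pi$ be its support projection.

The condition $Y\perp\B$ says that $\bra\Psi M\,iY\ket\Psi$ is real for all $M\in\B$. Hence the matrix $\ip{\chi_j}{\varphi_k}$ is Hermitian. With $C=\sum_j\ket{\varphi_j}\bra{\chi_j}$, the operator $Z=C+C^\dagger-\Pi C$ on $AR$ is therefore Hermitian, and
\[
Z\Psi=iY\Psi,\qquad(1-\Pi)Z(1-\Pi)=0 .
\]

Put $\tilde Y=Y-Y_{11}$ and $\tilde Z=Z-Z_{11}$. Since $Y_{11}$ acts only on $B$ and $Z_{11}$ only on $R$, we have $[Z,Y]=[\tilde Z,\tilde Y]$. Thus
\[
\|Y\|_\rho^2=|\im\ip{Z\Psi}{Y\Psi}|=|\im\ip{\tilde Z\Psi}{\tilde Y\Psi}|.
\]
Let $\psi=\bra0_A\Psi$, $W=Z_{01}$, $u=\bra0_A\tilde Y\Psi$ and $v=\bra0_A\tilde Z\Psi$. Then
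\[
\tilde Y\Psi=\ket0u+\ket1G^\dagger\psi,\qquad [T,Y]\Psi=-\ket0G\psi+\ket1u,
\]
and the same holds for $Z$ with $v,W$ in place of $u,G$. The operators $G$ and $W$ act on different systems, so
\[
\ip{\tilde Z\Psi}{\tilde Y\Psi}=\ip vu+\ip{W^\dagger\psi}{G^\dagger\psi}=\ip vu+\ip{G\psi}{W\psi}.
\]
The Cauchy--Schwarz inequality and Lemma \ref{l:up} now give
\[
\|Y\|_\rho^4\le\E(Y)\,\|[T,Z]\Psi\|^2\le(1+2\kappa(\rho_B))\,\E(Y)\,\|Z\Psi\|^2 .
\]
Finally, $\|Z\Psi\|=\|Y\|_\rho$.
\end{proof}

\begin{lemma}\label{l:qubit}
If $d=2$ and $\rho_B$ is invertible, then $\dist^2(Y,\B)\le(1+\kappa(\rho_B))\,\E(Y)$ for every Hermitian $Y$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa(\rho_B)$. We may assume $Y_{11}=0$. Choose Bob's basis to diagonalize $\bra0\rho\ket0_A$. A purification then has the form $\Psi=\sum_{j=0,1}(\ket{0j}e_j+\ket{1j}f_j)$ with $e_0\perp e_1$. Put
\[
\alpha_j=\|e_j\|^2,\qquad\beta_j=\|f_j\|^2,\qquad\pi_j=\alpha_j+\beta_j,\qquad c_j=\ip{e_j}{f_1},
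\]
and order the basis so that $\alpha_0\ge\alpha_1$. The $\pi_j$ are diagonal entries of $\rho_B$, so $\pi_0\le\kappa\pi_1$. With $u_i=\sum_j(H_{ij}e_j+G_{ij}f_j)$,
\[
\|Y\|_\rho^2=\sum_i\|u_i\|^2+\sum_{ij}\alpha_i|G_{ij}|^2,\qquad
\E(Y)=\sum_i\|u_i\|^2+\sum_{ij}\alpha_j|G_{ij}|^2 .
\]
Projecting on the single element $\ket1\bra1_B$ of $\B$ gives $\dist^2(Y,\B)\le\|Y\|_\rho^2-m^2/\pi_1$, where
\[
m=\re\bigl(\ip{e_1}{u_1}+G_{01}c_0+G_{11}c_1\bigr).
\]
Hence $(1+\kappa)\E(Y)-\dist^2(Y,\B)\ge J-\Delta|G_{01}|^2$, where $\Delta=\alpha_0-(1+\kappa)\alpha_1$ and
\[
J=\kappa\bigl(\|u_0\|^2+\|u_1\|^2+\alpha_0|G_{00}|^2+\alpha_0|G_{10}|^2\bigr)+m^2/\pi_1 .
\]
Only the case $\Delta>0$, $G_{01}\ne0$ needs attention. Then $\alpha_0>0$. Also $\beta_1>0$, since otherwise $\alpha_0\le\pi_0\le\kappa\alpha_1$. Rescaling $Y$ and changing the phase of $\ket1_B$, we take $G_{01}=1$. It remains to show $J\ge\Delta$.

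Let $s=(\re c_0)/\alpha_0$ and introduce the vectors
\[
\xi_0=f_1-se_0,\qquad \xi_1=-(\bar c_1e_0+c_0e_1)/\alpha_0,\qquad \zeta=\xi_1+se_1 .
\]
The numbers $\ip{\xi_0}{e_0}$ and $\ip\zeta{e_1}$ are purely imaginary, and
\[
\ip{\xi_0}{e_1}=\bar c_1,\quad\ip\zeta{e_0}=-c_1,\quad\ip{\xi_0}{f_1}=\beta_1-sc_0,\quad\ip\zeta{f_1}=-sc_1 .
\]
Since $H$ is Hermitian, all terms containing $H$ or $G_{11}$ cancel in the following combination:
\begin{equation}\label{cert}
\re\bigl[\ip{\xi_0}{u_0}+\ip{\xi_1}{u_1}-G_{00}\ip{\xi_0}{f_0}-G_{10}\ip\zeta{f_0}\bigr]+sm=\beta_1 .
\end{equation}
We have $\|\xi_0\|^2=\beta_1-\alpha_0s^2$ and $\|\zeta\|\le\|\xi_1\|$. Bessel's inequality for $f_1$ gives $\|\xi_1\|^2\le\alpha_1\beta_1/\alpha_0$. Apply the Cauchy--Schwarz inequality to (\ref{cert}) and use $(1+\beta_0/\alpha_0)/\kappa\le\pi_1/\alpha_0$:
\[
\beta_1^2\le J\Bigl[\frac{1+\beta_0/\alpha_0}{\kappa}\bigl(\|\xi_0\|^2+\|\xi_1\|^2\bigr)+\pi_1s^2\Bigr]
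\le J\,\frac{\pi_1\beta_1(\alpha_0+\alpha_1)}{\alpha_0^2}.
\]
Therefore, using $\alpha_0\le\kappa\pi_1$ in the last step,
\[
J\ge\Bigl(1-\frac{\alpha_1}{\pi_1}\Bigr)\frac{\alpha_0^2}{\alpha_0+\alpha_1}
\ge\Bigl(1-\frac{\alpha_1}{\pi_1}\Bigr)(\alpha_0-\alpha_1)\ge\alpha_0-\alpha_1-\frac{\alpha_0\alpha_1}{\pi_1}\ge\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The operator $\mathcal K$ vanishes on $\B$. Lemmas \ref{l:low} and \ref{l:qubit} apply to every $Y+N$ in (\ref{K}), so $\mathcal K\ge\mu_-$ on $\B^\perp$. Thus $\ker\mathcal K=\B$. The weight of the rate $0$ is then $\max_{M\in\B}\{2\langle L,M\rangle_\rho-\|M\|_\rho^2\}$, which equals $\F_B$ by (\ref{var}). Every class in $\mathcal V$ has a representative whose compression to $\ker\rho$ vanishes, so Lemma \ref{l:up} with $\sigma=\rho$ gives $\mathcal K\le\mu_+$. Now (\ref{main}) follows from (\ref{law}).

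We turn to the cases of equality. If $Y\perp\B$, the family $\rho_\theta\propto e^{\theta Y/2}\rho\,e^{\theta Y/2}$ has $L=Y$ at $\theta=0$. It is therefore enough to give either a family or an eigenvector of $\mathcal K$ with the extreme rate. Fix $\kappa\ge1$.

\begin{itemize}
\item {\it Upper bound, $d=2$:} Let $\lambda=1/(1+\kappa)$ and estimate $\phi$ in $\sqrt{1-\lambda}\ket{00}+e^{i\phi}\sqrt\lambda\ket{11}$. Then $\F_B=0$, and the result of \cite{Yao} reads
\[
\F(r)=\frac{4\lambda(1-\lambda)\cos^2r}{1-(1-\lambda)\sin^2r}=\frac{\F(0)}{1+\lambda\tau}.
\]

\item {\it Upper bound, $d\ge3$:} With $\ket\varphi=\sqrt\kappa\ket{00}+\ket{12}$, take
\begin{gather*}
\rho\propto\ket\varphi\bra\varphi+\kappa\ket{01}\bra{01}+\sum_{j\ge3}\ket{1j}\bra{1j},\\
Y=\ket{01}\bra{12}-\frac{1}{2\sqrt\kappa}\ket{01}\bra{00}+\text{h.c.}
\end{gather*}
Here $\rho_B\propto\mathrm{diag}(\kappa,\kappa,1,\dots,1)$. The operator $\tr_AY\rho\propto\ket1\bra0-\ket0\bra1$ is anti-Hermitian, so $Y\perp\B$. Up to the normalization of $\rho$, $\|Y\|_\rho^2=\kappa+\frac12$ and $\E(Y)=\frac12$. Hence $\langle Y,\mathcal KY\rangle_\rho\le\mu_-\|Y\|_\rho^2$, which forces $\mathcal KY=\mu_-Y$.

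\item {\it Lower bound:} Take
\begin{gather*}
\rho\propto\kappa\ket{00}\bra{00}+\kappa\ket{01}\bra{01}+\sum_{j\ne1}\ket{1j}\bra{1j},\\
Y=\bigl(2\kappa\ket1\bra1-\ket0\bra0\bigr)\otimes\bigl(\ket0\bra1+\ket1\bra0\bigr).
\end{gather*}
The operators $N$ in (\ref{K}) are $n\ket{11}\bra{11}$ with $n$ real. Up to normalization, $\|Y\|_\rho^2=2\kappa(1+2\kappa)$ and $\E(Y+N)=2\kappa(1+2\kappa)^2+\kappa n^2$. Hence $\langle Y,\mathcal KY\rangle_\rho=\mu_+\|Y\|_\rho^2$, which forces $\mathcal KY=\mu_+Y$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{c:freeze}
Let $\rho_B$ be invertible. If $\F(0)=\F_B$, then $\F(r)$ is constant. Otherwise it is strictly decreasing and strictly convex in $\tau$, and so is constant on no interval.
\end{corollary}

This follows from (\ref{law}), since the positive rates have total weight $\F(0)-\F_B$. The constant information on $\vartheta$ found in \cite{Yao} has $\F(0)=\F_B=4$. The corollary shows that this is the only mechanism for such behavior.

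\begin{corollary}\label{c:two}
Let two qubits both be accelerated, with Boltzmann factors $\tau_A$ and $\tau_B$. Suppose that the marginals do not depend on the parameter and have smallest eigenvalues $\lambda_A,\lambda_B>0$. Then
\[
\F(r_A,r_B)\le\frac{\F(0,0)}{1+\lambda_B\tau_A+\lambda_A\tau_B}.
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:id} to each qubit in turn and drop the nonnegative term of order $\tau_A\tau_B$. The quadratic term in (\ref{var}) is then at least $\|Y\|_\rho^2+\tau_A\E_A(Y)+\tau_B\E_B(Y)$, where $\E_A$ and $\E_B$ are the commutator forms of the two qubits. Let $Y_\perp$ be the component of $Y$ orthogonal to all single-qubit operators. By Lemma \ref{l:qubit}, this sum is at least $(1+\lambda_B\tau_A+\lambda_A\tau_B)\|Y_\perp\|_\rho^2$. The assumption on the marginals gives $\langle L,Y\rangle_\rho=\langle L,Y_\perp\rangle_\rho$. Maximizing over $Y_\perp$ completes the proof.
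\end{proof}

\subsection{The $X$-state}

We return to one accelerated qubit and to the state of \cite{Metwally},
\[
\rho_X=\tfrac14(1+x\,\sigma_x\otimes\sigma_x+y\,\sigma_y\otimes\sigma_y+z\,\sigma_z\otimes\sigma_z).
\]
Here $\F_B=0$ and $\mu_-=\frac12$, so $\F(r)\le\F(0)/(1+\tau/2)$.

The accelerated state has two blocks, on $\{\ket{00},\ket{11}\}$ (upper signs) and $\{\ket{01},\ket{10}\}$ (lower signs). For each block put
\[
p=1\pm z,\quad q=x\mp y,\quad \Theta=p^2+(1-p)q^2,\quad D=p^2-q^2+(2p-q^2)\tau .
\]
We assume full rank, that is $|q|<p$ in both blocks. Then $\Theta>0$ and $D>0$. Each block equals $\frac14(t+\vec v\cdot\vec\sigma)$, with
\[
t=(p+\tau)\cos^2r,\qquad\vec v=(q\cos r,\,0,\,-\sin^2r),\qquad t^2-|\vec v|^2=D\cos^4r .
\]
Solving for the logarithmic derivative in one block gives the standard contribution (cf.\ \cite{Zhong,Slaoui})
\begin{equation}\label{bloch}
\frac{|\vec v\,'|^2}{2t}+\frac{(tt'-\vec v\cdot\vec v\,')^2}{2t(t^2-|\vec v|^2)} .
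\end{equation}

\begin{itemize}
\item {\it Estimating $x$, $y$ and $z$:}\\
For any direction $(x',y',z')$, Eq.~(\ref{bloch}) becomes
\begin{equation}\label{oneblock}
\frac{q'^2}{2(p+\tau)}+\frac{[(p+\tau)p'-(1+\tau)qq']^2}{2(1+\tau)(p+\tau)D}.
\end{equation}
We expand this in partial fractions in $\tau$; coinciding poles are covered by continuity. The residues at $\tau=-1$ are $\mp zz'^2/[2(1-z^2)]$, and they cancel between the blocks. At $\tau=-p$ we have $D=-\Theta$. At $D=0$ we have $p+\tau=\Theta/(2p-q^2)$ and $1+\tau=(1-z^2)/(2p-q^2)$. The result is
\begin{equation}\label{X}
\F(r)=\sum_\pm\frac1{2\Theta}\Bigl[\frac{p^2q'^2}{p+\tau}+\frac{[\Theta p'-(1-z^2)qq']^2}{(1-z^2)D}\Bigr].
\end{equation}
The whole Fisher matrix is thus governed by four rates, namely $1/p$ and $(2p-q^2)/(p^2-q^2)$ for each block. Its diagonal entries are
\begin{equation}\label{xz}
\F^x=\F^y=\sum_\pm\frac1{2\Theta}\Bigl[\frac{p^2}{p+\tau}+\frac{(1-z^2)q^2}{D}\Bigr],\qquad
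\F^z=\sum_\pm\frac{\Theta}{2(1-z^2)D}.
\end{equation}

The slowest of the four rates is $1/(1+|z|)$, and it reaches $\mu_-=\frac12$ at $|z|=1$. On the edge $z=1$, $x=-y=\theta$, only the upper block depends on $\theta$, and (\ref{oneblock}) gives
\[
\F(r)=\frac1{(1-\theta^2)(1+\tau/2)}.
\]
These states have concurrence $|\theta|$. The largest possible surviving fraction is therefore attained at every concurrence in $[0,1)$, including by a separable state.

\item {\it Estimating $r$:}\\
For $r>0$, Eq.~(\ref{bloch}) equals $\tau$ times
\[
\frac{4+(1+\tau)q^2+(D-1+z^2)^2/D}{2(1+\tau)(p+\tau)} .
\]
The residues $\pm2z$ at $\tau=-1$ cancel again, and the other two poles give
\begin{equation}\label{Xr}
\F^r=\sum_\pm\frac\tau{2\Theta}\Bigl[\frac{(2-p)^2q^2}{p+\tau}+\frac{(1-z^2)(2p-q^2)^2}{D}\Bigr].
\end{equation}
\end{itemize}

Our $\F^z$ agrees with that of \cite{Metwally}. That work also reports a plateau followed by a peak in $\F^x$, and a peak in $\F^r$. These features do not occur: $\F^x$ in (\ref{xz}) is strictly decreasing and $\F^r$ in (\ref{Xr}) is strictly increasing. A rise of $\F^x$ is already excluded by the monotonicity of Fisher information under channels \cite{Petz}. Corollaries \ref{c:freeze} and \ref{c:r} exclude the plateau and the peak of $\F^r$ for general states as well.

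\subsection{Werner state}

Set $x=y=z$ with $-1<x<\frac13$, and let $g=1-3x+4x^2$. In the upper block $q=0$ and $\Theta=(1+x)^2$. In the lower block $q=2x$, $\Theta=(1+x)g$ and $D=(1+x)h$, where $h=1-3x+2(1-2x)\tau$.

\begin{itemize}
\item {\it Estimating $x$:} Eq.~(\ref{X}) with $x'=y'=z'=1$ gives
\[
\F^x_w=\frac1{2(1-x)(1+x+2\tau)}+\frac{2(1-x)^2}{(1+x)\,g\,(1-x+\tau)}+\frac{1+x}{2(1-x)\,g\,h}.
\]
At $\tau=0$ this reduces to the inertial value $3/[(1+x)(1-3x)]$.

\item {\it Estimating $r$:} Eq.~(\ref{Xr}) gives
\[
\F^r_w=2\tau\Bigl[\frac{1-x}{1+x+2\tau}+\frac{x^2(1+x)}{g\,(1-x+\tau)}+\frac{(1-x^2)(1-2x)^2}{g\,h}\Bigr].
\]
This increases with $r$, and tends to the constant $2$ in the singlet limit $x\to-1$.
\end{itemize}

\section{Conclusion}

The Fisher information of an accelerated Dirac qubit with a finite-dimensional inertial partner has been determined for arbitrary states, within the single-mode approximation. It is a finite sum of terms $w_k/(1+\mu_k\tan^2r)$. The initial state fixes the rates, and the choice of parameter affects only the weights. The information about the acceleration itself never decreases with the acceleration.

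When Bob's marginal is invertible, the only protected information is what he can extract alone. The remainder obeys the two-sided bound (\ref{main}), whose constants are optimal in every dimension. If Bob's marginal is maximally mixed, at most $2/3$ of the remainder survives infinite acceleration when he holds a qubit, and at most $3/4$ when he holds a larger system. Both fractions are attained. No fraction below one holds for all states, since the optimal rate $\mu_-$ tends to zero as $\kappa(\rho_B)\to\infty$.

{\it In conclusion:} the slowest possible depletion is set by the spectrum of the inertial partner's state, and no acceleration improves the estimation of a parameter of the initial state.

\end{document}
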